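\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\ep}{\varepsilon}
\newcommand{\pd}{\partial}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{{\mathbb{S}^1}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title[Viscous stochastic CH equation by contraction]
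{A contraction proof of global well-posedness for the viscous
Camassa--Holm equation with gradient noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Holden, Karlsen and Pang proved that the viscous Camassa--Holm equation
with position-dependent gradient noise has a unique global strong
solution in $H^m$, for every $m\in\N$. We give a short, self-contained
proof of this result. After truncating the nonlinearity, we add a large
artificial viscosity to both sides of the equation. The resulting Picard
map is computed one Fourier mode at a time. It contracts the $H^1$-level
norm and preserves a ball in the $H^m$-level norm, and both facts follow
from expanding the same square. One energy estimate then removes the
truncation and gives uniqueness. No compactness argument, regularisation
of the noise, or existence theorem for SPDEs is used. The proof needs one
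derivative fewer of the noise function than the original, and only two
moments of the initial data.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

\subsection{Background}

This paper concerns the Cauchy problem for
\begin{equation}\label{eq:ch}
\begin{aligned}
0&=\d u+\left[u\,\pd_x u+\pd_x P-\ep\,\pd_x^2u\right]\d t
-\frac12\sigma\,\pd_x(\sigma\,\pd_x u)\,\d t+\sigma\,\pd_x u\,\d W,\\
P&=(1-\pd_x^2)^{-1}\Bigl(u^2+\frac12(\pd_x u)^2\Bigr),
\qquad (t,x)\in(0,T)\times\T.
\end{aligned}
\end{equation}
Here $\T=\R/\Z$, the viscosity $\ep>0$ and the final time $T>0$ are
fixed, $\sigma=\sigma(x)$ is a given function, and $W$ is a real
Brownian motion. Without viscosity and noise, \eqref{eq:ch} is the
Camassa--Holm (CH) equation for shallow water waves \cite{CH1993}. Its
smooth solutions conserve the $H^1$ norm but may break in finite time.
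One way to construct global weak solutions is by vanishing viscosity
\cite{XZ2000}.

\subsection{Stochastic CH equation}

The two $\sigma$ terms in \eqref{eq:ch} are the It\^o form of the
transport noise $\sigma\,\pd_xu\circ\d W$, which is motivated by the
stochastic variational principles of \cite{Hol2015,CH2018}. Holden,
Karlsen and Pang \cite{HKP} proved global well-posedness of
\eqref{eq:ch}, and their theorem is the starting point for the
construction of dissipative solutions of the inviscid equation in
\cite{GHKP}. The proof in \cite{HKP} goes through Galerkin
approximations, tightness, Skorokhod--Jakubowski representations, first
and second order commutator estimates, a stochastic Gronwall inequality,
and the Gy\"ongy--Krylov lemma. Continuity in time and higher regularity
require further arguments.

A second route is offered by the variational theory of SPDEs
\cite{KR1979,LR2015}, whose recent extensions \cite{AV,RSZ} allow
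gradient noise together with locally Lipschitz or locally monotone
drifts. For instance, the estimates in Section~\ref{sec:trunc} verify
the hypotheses of the global existence theory in \cite[Section~3]{AV}
for the triple $H^2\subset H^1\subset L^2$. On that route the work is
done inside the abstract theorems. The one in \cite{AV} rests on the
solvability of linear equations with gradient noise, a local theory
based on maximal regularity, and a blow-up criterion. The one in
\cite{RSZ} rests on Galerkin approximations, tightness and the
Yamada--Watanabe theorem. For globally monotone coefficients, the
Galerkin scheme can be replaced by a resolvent regularisation, followed
by weak limits and a monotonicity argument \cite{MSS}.

\subsection{Main results}

We prove the following two theorems, using no stochastic analysis beyond
the It\^o calculus of real-valued processes. Solutions are understood as
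in \cite{HKP}, see Definition~\ref{def:sol}, and $u_0$ is always
$\mathcal F_0$-measurable.

\begin{thm}[Well-posedness in $H^1$]\label{thm:main1}
Let $\sigma\in W^{1,\infty}(\T)$, $p\ge2$ and
$u_0\in L^p(\Omega;H^1(\T))$. Then \eqref{eq:ch} has exactly one strong
$H^1$ solution with $u(0)=u_0$. It satisfies
\begin{equation}\label{eq:main-bound}
\Ex\sup_{t\le T}\norm{u(t)}_{H^1}^p
+\Ex\Bigl(\int_0^T\norm{u(t)}_{H^2}^2\,\d t\Bigr)^{p/2}
\le C\,\Ex\norm{u_0}_{H^1}^p,
\end{equation}
where $C$ depends only on $p$, $T$, $\ep$ and
$\norm{\sigma}_{W^{1,\infty}}$.
\end{thm}

\begin{thm}[Well-posedness in $H^m$]\label{thm:main2}
Let $m\ge2$, $\sigma\in W^{m,\infty}(\T)$, $p\ge2$ and
$u_0\in L^p(\Omega;H^m(\T))$. Then \eqref{eq:ch} has exactly one strong
$H^m$ solution with $u(0)=u_0$. Almost all of its paths are continuous
in $H^m(\T)$.
\end{thm}

These statements contain Theorems 1.1 and 1.2 of \cite{HKP}, which
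assume $\sigma\in W^{m+1,\infty}(\T)$ and $p>4$.

The obstacle to a direct fixed point argument is that both $\sigma$
terms are of top order. They are not small perturbations of
$\ep\,\pd_x^2u$, however short the time interval. Write the equation,
with a truncated nonlinearity, as $\d u=A(u)\,\d t-\sigma\pd_xu\,\d W$,
and put $J=1-\pd_x^2$. We iterate the map $v\mapsto z$ defined by
\begin{equation}\label{eq:idea}
\d z+\kappa Jz\,\d t=\bigl(\kappa Jv+A(v)\bigr)\,\d t
-\sigma\pd_xv\,\d W,
\end{equation}
where $\kappa$ is a large constant. Each step consists of uncoupled
scalar linear equations. In the energy estimate for \eqref{eq:idea}, the
drift on the right enters through the square of its norm. The cross term
of that square cancels the It\^o correction to top order. What remains
is a contraction factor $1-\ep/\kappa$ for the squared norm, on the
whole of $[0,T]$.

The device in \eqref{eq:idea} is Zarantonello's contractive averaging
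for strongly monotone operators \cite{Zar1960}. Iterations of this kind
for deterministic evolution equations can be found in
\cite{GGZ1974,Kos1995}, and related perturbation arguments lead to
Meyers-type estimates for SPDEs \cite{BV,Agr}. Combining a bound in a
high norm with contraction in a low norm is classical as well
\cite{Kato1975}, as are exponential weights in time and the removal of a
cut-off by stopping. The cancellations in \eqref{eq:coercive} and
\eqref{eq:cancel} are those behind the energy estimates of \cite{HKP}.
Our contribution is the proof assembled from these ideas, in which a
single iteration replaces the linear theory, the local theory and the
higher regularity theory.

\subsection{Organisation of paper}

Section~\ref{sec:sol} fixes the notation and the notion of solution. In
Section~\ref{sec:trunc} we truncate the equation and estimate its
coefficients. Section~\ref{sec:apriori} contains the energy estimate,
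and Section~\ref{sec:fixed} the fixed point argument. Both theorems are
proved together in Section~\ref{sec:proof}. The two standard facts about
scalar stochastic integrals that we use, besides It\^o's formula, are
stated in Appendix~\ref{sec:toolbox}.

\section{Solution concepts}\label{sec:sol}

We work on a fixed stochastic basis
$(\Omega,\mathcal F,\{\mathcal F_t\}_{t\ge0},\prob)$ that satisfies the
usual conditions and carries the $\{\mathcal F_t\}$-Brownian motion $W$.
We write $H^s$ for $H^s(\T)$. In the definitions of stopping times,
$\inf\emptyset=T$.

\begin{defin}[Strong $H^m$ solution]\label{def:sol}
Let $m\in\N$ and $p\ge2$. A strong $H^m$ solution of \eqref{eq:ch} with
initial value $u_0$ is an adapted process $u$ with these properties:
\begin{itemize}
\item[(a)] $u\in L^p(\Omega;C([0,T];H^1))$ and $u(0)=u_0$;
\item[(b)] $u\in L^2(\Omega;L^2([0,T];H^2))$ if $m=1$, and
$u\in L^2([0,T];H^{m+1})\cap L^\infty([0,T];H^m)$ a.s.\ if $m\ge2$;
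\item[(c)] for every $t\in[0,T]$ and $\varphi\in C^1(\T)$, a.s.,
\begin{align*}
\int_\T(u(t)-u_0)\varphi\,\d x
&=\int_0^t\!\int_\T\bigl[-u\,\pd_xu\,\varphi
+(P-\ep\,\pd_xu)\,\pd_x\varphi\bigr]\,\d x\,\d s\\
&\quad-\frac12\int_0^t\!\int_\T\sigma\,\pd_xu\,\pd_x(\sigma\varphi)\,\d x\,\d s
-\int_0^t\!\int_\T\varphi\,\sigma\,\pd_xu\,\d x\,\d W.
\end{align*}
\end{itemize}
\end{defin}

This is \cite[Definitions 2.1 and 2.2]{HKP}. There the case $m\ge2$ of
(b) is phrased as stochastic boundedness, which for a single random
variable means that the norm is a.s.\ finite.

Let $\{e_k\}_{k\in\N}$ be the real trigonometric orthonormal basis of
$L^2(\T)$. With $J=1-\pd_x^2$ we have $Je_k=\mu_ke_k$, where $\mu_k\ge1$
and $\sum_k\mu_k^{-1}<\infty$. Set $f_k=\int_\T fe_k\,\d x$ and
\[
\ip{f}{v}_s=\sum_k\mu_k^sf_kv_k,\qquad \norm{f}_s^2=\ip{f}{f}_s.
\]
We use $\norm{\cdot}_s$ as the norm of $H^s$. In particular,
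$\norm{\cdot}_0$ is the $L^2$ norm. For $f\in H^{m-1}$ and
$v\in H^{m+1}$,
\begin{equation}\label{eq:duality}
\ip{f}{v}_m=\ip{f}{Jv}_{m-1},\quad
\norm{Jv}_{m-1}=\norm{v}_{m+1},\quad
\abs{\ip{f}{v}_m}\le\norm{f}_{m-1}\norm{v}_{m+1}.
\end{equation}

Denote by $\HH^s$ the Hilbert space of progressively measurable elements
of $L^2(\Omega\times[0,T];H^s)$. Progressive measurability can be checked
on the Fourier coefficients. Denote by $\cE$ the class of adapted
processes with almost all paths in
\[
C([0,T];H^1)\cap L^2([0,T];H^2).
\]
No moments are required of the elements of $\cE$. An equation
$\d z=f\,\d t+g\,\d W$, where $f$ and $g$ are progressively measurable
with paths in $L^2([0,T];L^2)$, means that
$\d z_k=f_k\,\d t+g_k\,\d W$ for every $k$.

\section{The truncated equation}\label{sec:trunc}

Introduce the operators
\[
Bv=\sigma\,\pd_xv,\qquad Lv=\ep\,\pd_x^2v+\frac12B^2v,\qquad
F(v)=\frac12\pd_x(v^2)+\pd_xJ^{-1}\Bigl(v^2+\frac12(\pd_xv)^2\Bigr).
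\]
For $R\in\N$, let $\pi_Rv=\min\{1,R/\norm{v}_1\}\,v$, with $\pi_R0=0$.
This is the nearest-point projection onto a closed ball of the Hilbert
space $H^1$, so it is $1$-Lipschitz on $H^1$. Put $F_R(v)=F(\pi_Rv)$ and
$F_\infty=F$. For $R\in\N\cup\{\infty\}$, consider
\begin{equation}\label{eq:trunc}
\d u=\bigl(Lu-F_R(u)\bigr)\,\d t-Bu\,\d W,\qquad u(0)=u_0.
\end{equation}
We call $R$ the \emph{level} of \eqref{eq:trunc}.

Every strong $H^m$ solution belongs to $\cE$. For $u\in\cE$, the two
lemmas below show that $Lu$, $F(u)$ and $Bu$ have paths in
$L^2([0,T];L^2)$. After an integration by parts, (c) of
Definition~\ref{def:sol} is \eqref{eq:trunc} at level $\infty$, tested
against $\varphi$. The $e_k$ span a dense subspace of $L^2$, so by
\eqref{eq:stoch-conv} the two formulations are equivalent for $u\in\cE$.

\begin{lem}[Linear terms]\label{lem:linear}
Let $m\in\N$ and $\sigma\in W^{m,\infty}(\T)$. There is a constant
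$C=C(m,\ep,\norm{\sigma}_{W^{m,\infty}})$ such that, for all
$v\in H^{m+1}$,
\begin{align}
\norm{Lv}_{m-1}+\norm{Bv}_m&\le C\norm{v}_{m+1},\label{eq:bounded}\\
2\ip{Lv}{v}_m+\norm{Bv}_m^2
&\le-2\ep\norm{v}_{m+1}^2+C\norm{v}_m\norm{v}_{m+1},\label{eq:coercive}\\
\abs{\ip{Bv}{v}_1}&\le C\norm{v}_1^2.\label{eq:skew}
\end{align}
\end{lem}

\begin{proof}
Let $D=1+\pd_x$. Since $D^*D=J$, we have
$\ip{f}{g}_j=\ip{D^jf}{D^jg}_0$ for integers $j\ge0$. Put
$q=-D^{m-1}Jv$. By \eqref{eq:duality},
\[
\norm{q}_0=\norm{v}_{m+1},\qquad \ip{Lv}{v}_m=-\ip{D^{m-1}Lv}{q}_0.
\]
The function $q$ equals $\pd_x^{m+1}v$ plus lower derivatives of $v$,
and $Lv=(\ep+\frac12\sigma^2)\pd_x^2v+\frac12\sigma\sigma'\pd_xv$. The
Leibniz rule therefore gives
\[
D^{m-1}Lv=\Bigl(\ep+\frac12\sigma^2\Bigr)q+r_1,\qquad
D^mBv=\sigma q+r_2,
\]
where $r_1$ and $r_2$ involve at most $m$ derivatives of $v$ and of
$\sigma$. Hence $\norm{r_1}_0+\norm{r_2}_0\le C\norm{v}_m$. This proves
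\eqref{eq:bounded}. It also proves \eqref{eq:coercive}, because the
terms $\sigma^2q^2$ cancel:
\[
2\ip{Lv}{v}_m+\norm{Bv}_m^2
=-2\ep\norm{q}_0^2+\int_\T\bigl(-2qr_1+2\sigma qr_2+r_2^2\bigr)\,\d x.
\]
Finally, \eqref{eq:skew} follows from
\[
\ip{Bv}{v}_1=\int_\T\sigma\,\pd_xv\,(v-\pd_x^2v)\,\d x
=\frac12\int_\T\sigma'\bigl((\pd_xv)^2-v^2\bigr)\,\d x.\qedhere
\]
\end{proof}

\begin{lem}[Nonlinear term]\label{lem:nonlinear}
There are constants $C$ and $C_m$, $m\in\N$, such that for all $R\in\N$,
\begin{align}
\norm{F_R(v)-F_R(w)}_0&\le CR\norm{v-w}_1, && v,w\in H^1,\label{eq:lip}\\
\norm{F_R(v)}_{m-1}&\le C_mR\norm{v}_m, && v\in H^m,\label{eq:tame}\\
\ip{F_R(v)}{v}_1&=0, && v\in H^2.\label{eq:cancel}
\end{align}
\end{lem}

\begin{proof}
\emph{1. Lipschitz bound.}
The space $H^1$ is an algebra, and
$\norm{\pd_xJ^{-1}g}_0^2\le\sum_k\mu_k^{-1}g_k^2\le C\norm{g}_{L^1}^2$.
Factoring the differences of squares, we obtain
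\[
\norm{F(v)-F(w)}_0\le C\norm{v+w}_1\norm{v-w}_1.
\]
Applied to $\pi_Rv$ and $\pi_Rw$, this gives \eqref{eq:lip}. With $w=0$
it gives \eqref{eq:tame} for $m=1$.

\smallskip
\emph{2. Growth bound for $m\ge2$.}
We have
$\norm{F(v)}_{m-1}\le C\bigl(\norm{v^2}_m+\norm{(\pd_xv)^2}_{m-2}\bigr)$.
By the Leibniz rule, the right-hand side is controlled by the $L^2$
norms of the products $\pd_x^av\,\pd_x^bv$ with $0\le a\le b$ and
$a+b\le m$. Here $a\le m-1$, and $H^1\subset L^\infty$ yields
\[
\norm{\pd_x^av\,\pd_x^bv}_0\le C\norm{v}_{1+a}\norm{v}_{m-a}
\le C\norm{v}_1\norm{v}_m.
\]
The last step is H\"older's inequality for the Fourier series: with
$\vartheta=a/(m-1)$, it gives
$\norm{v}_{1+a}\le\norm{v}_1^{1-\vartheta}\norm{v}_m^\vartheta$ and
$\norm{v}_{m-a}\le\norm{v}_1^\vartheta\norm{v}_m^{1-\vartheta}$. Thus
$\norm{F(v)}_{m-1}\le C_m\norm{v}_1\norm{v}_m$. Replacing $v$ by
$\pi_Rv$ gives \eqref{eq:tame}.

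\smallskip
\emph{3. Cancellation.}
Since $F$ is quadratic, $F_R(v)$ is a scalar multiple of $F(v)$. Moreover,
\begin{align*}
\ip{F(v)}{v}_1
&=\int_\T v\,\pd_xv\,(v-\pd_x^2v)\,\d x
-\int_\T\Bigl(v^2+\frac12(\pd_xv)^2\Bigr)\pd_xv\,\d x\\
&=\frac12\int_\T(\pd_xv)^3\,\d x-\frac12\int_\T(\pd_xv)^3\,\d x=0.\qedhere
\end{align*}
\end{proof}

\section{A priori estimates}\label{sec:apriori}

The next estimate will be applied twice, first to the difference of two
solutions and then to a single solution.

\begin{prop}[Energy estimate]\label{prop:energy}
Let $\sigma\in W^{1,\infty}(\T)$, $p\ge2$ and $c\ge0$. Suppose that
$z\in\cE$ satisfies $z(0)\in L^p(\Omega;H^1)$ and
\[
\d z=(Lz+h)\,\d t-Bz\,\d W,
\]
where $h$ is progressively measurable with paths in $L^2([0,T];L^2)$.
Let $\tau\le T$ be a stopping time such that, a.s.,
$\ip{h}{z}_1\le c\norm{z}_1\norm{z}_2$ for a.e.\ $t<\tau$. Then
\[
\Ex\Bigl(\sup_{t\le\tau}\norm{z(t)}_1^2
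+\ep\int_0^\tau\norm{z}_2^2\,\d t\Bigr)^{p/2}
\le C\,\Ex\norm{z(0)}_1^p,
\]
where $C=C(p,c,T,\ep,\norm{\sigma}_{W^{1,\infty}})$.
\end{prop}

\begin{proof}
\emph{1. Energy identity.}
Apply It\^o's formula to $\mu_kz_k^2$ and sum over $k\le n$. The partial
sums in the $\d t$ integral are dominated by
$2\norm{Lz+h}_0\norm{z}_2+\norm{Bz}_1^2$, which is a.s.\ in $L^1(0,T)$.
Those in the $\d W$ integral are dominated by $2\norm{Bz}_1\norm{z}_1$,
which is a.s.\ in $L^2(0,T)$. By dominated convergence and
\eqref{eq:stoch-conv}, we may let $n\to\infty$ to get
\[
\norm{z(t)}_1^2=\norm{z(0)}_1^2
+\int_0^t\bigl(2\ip{Lz+h}{z}_1+\norm{Bz}_1^2\bigr)\,\d s+M(t),
\]
where $M(t)=-2\int_0^t\ip{Bz}{z}_1\,\d W$. By \eqref{eq:coercive}, the
assumption on $h$ and Young's inequality,
\begin{equation}\label{eq:energy-ineq}
\norm{z(t)}_1^2+\ep\int_0^t\norm{z}_2^2\,\d s
\le\norm{z(0)}_1^2+C\int_0^t\norm{z}_1^2\,\d s+M(t),\qquad t\le\tau.
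\end{equation}

\emph{2. Moments.}
Let $S(t)=\sup_{s\le t}\norm{z(s)}_1^2+\ep\int_0^t\norm{z}_2^2\,\d s$,
which is continuous and non-decreasing. Set
$\tau_n=\tau\wedge\inf\{t:S(t)\ge n\}$ and $S_n(t)=S(t\wedge\tau_n)$.
Then $S_n\le n+\norm{z(0)}_1^2\in L^{p/2}(\Omega)$, and
\eqref{eq:energy-ineq} gives
\[
S_n(t)\le2\norm{z(0)}_1^2+C\int_0^tS_n\,\d s
+2\sup_{s\le t\wedge\tau_n}\abs{M(s)}.
\]
By \eqref{eq:skew}, the quadratic variation of $M$ satisfies, for any
$\delta>0$,
\[
\langle M\rangle_{t\wedge\tau_n}^{1/2}
\le C\Bigl(S_n(t)\int_0^tS_n\,\d s\Bigr)^{1/2}
\le\delta S_n(t)+C_\delta\int_0^tS_n\,\d s.
\]
Take moments of order $p/2$, use \eqref{eq:BDG} and Jensen's inequality,
and choose $\delta$ small enough to absorb $\Ex S_n(t)^{p/2}$ on the
left. This gives
\[
\Ex S_n(t)^{p/2}\le C\,\Ex\norm{z(0)}_1^p+C\int_0^t\Ex S_n(s)^{p/2}\,\d s.
\]
Gronwall's inequality and monotone convergence as $n\to\infty$ finish
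the proof.
\end{proof}

\section{The fixed point argument}\label{sec:fixed}

\subsection{The heat equation}

This is the only equation that we solve directly. The exact constants in
\eqref{eq:heat-est} are essential for what follows.

\begin{lem}[Heat equation]\label{lem:heat}
Let $m\in\N$, $\kappa>0$, $f\in\HH^{m-1}$, $g\in\HH^m$, and let
$\xi\in L^2(\Omega;H^m)$ be $\mathcal F_0$-measurable. The equation
\[
\d z+\kappa Jz\,\d t=f\,\d t+g\,\d W,\qquad z(0)=\xi,
\]
has a unique solution $z\in\HH^{m+1}$ with almost all paths in
$C([0,T];H^m)$. For every $\lambda\ge0$,
\begin{multline}\label{eq:heat-est}
\Ex\int_0^Te^{-\lambda t}\bigl(\kappa\norm{z}_{m+1}^2
+\lambda\norm{z}_m^2\bigr)\,\d t\\
\le\Ex\norm{\xi}_m^2
+\Ex\int_0^Te^{-\lambda t}\bigl(\kappa^{-1}\norm{f}_{m-1}^2
+\norm{g}_m^2\bigr)\,\d t.
\end{multline}
\end{lem}

\begin{proof}
Put $a_k=\kappa\mu_k$. The equation for the $k$th coefficient has the
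unique solution
\[
z_k(t)=e^{-a_kt}\Bigl(\xi_k+\int_0^te^{a_ks}f_k\,\d s
+\int_0^te^{a_ks}g_k\,\d W\Bigr),
\]
and $\Ex\sup_tz_k^2<\infty$ by \eqref{eq:BDG}. It\^o's formula and
$2z_kf_k\le a_kz_k^2+a_k^{-1}f_k^2$ give
\begin{multline}\label{eq:mode}
e^{-\lambda t}z_k(t)^2+\int_0^te^{-\lambda s}(a_k+\lambda)z_k^2\,\d s\\
\le\xi_k^2+\int_0^te^{-\lambda s}\bigl(a_k^{-1}f_k^2+g_k^2\bigr)\,\d s
+N_k(t),
\end{multline}
where $N_k(t)=2\int_0^te^{-\lambda s}z_kg_k\,\d W$. By \eqref{eq:BDG}
and Young's inequality,
\[
\Ex\sup_t\abs{N_k}\le\frac12\Ex\sup_tz_k^2+C\,\Ex\int_0^Tg_k^2\,\d s<\infty.
\]
Hence $N_k$ is a martingale. Take expectations in \eqref{eq:mode} at
$t=T$, multiply by $\mu_k^m$ and sum over $k$. This proves
\eqref{eq:heat-est} for $z=\sum_kz_ke_k$.

If we instead set $\lambda=0$ and take the supremum in \eqref{eq:mode}
before the expectation, we find
\[
\Ex\sum_k\mu_k^m\sup_tz_k^2
\le C\,\Ex\Bigl(\norm{\xi}_m^2
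+\int_0^T\bigl(\kappa^{-1}\norm{f}_{m-1}^2+\norm{g}_m^2\bigr)\,\d t\Bigr)
<\infty.
\]
So the Fourier series of $z$ converges a.s.\ in $C([0,T];H^m)$.
\end{proof}

\subsection{Contraction}

The next lemma bounds the integrand on the right of \eqref{eq:heat-est}
by a fraction of the integrand on the left, evaluated at the previous
iterate.

\begin{lem}[Large artificial viscosity]\label{lem:key}
Let $m\in\N$, $\sigma\in W^{m,\infty}(\T)$ and $c\ge0$. There are
$\kappa,\lambda>0$ and $\theta\in(0,1)$ such that
\begin{equation}\label{eq:key}
\kappa^{-1}\norm{\kappa Jv+Lv+h}_{j-1}^2+\norm{Bv}_j^2
\le\theta\bigl(\kappa\norm{v}_{j+1}^2+\lambda\norm{v}_j^2\bigr)
\end{equation}
whenever $j\in\{1,m\}$, $v\in H^{j+1}$ and
$\norm{h}_{j-1}\le c\norm{v}_j$.
\end{lem}

\begin{proof}
Expand the square using \eqref{eq:duality}. The left-hand side of
\eqref{eq:key} equals
\[
\kappa\norm{v}_{j+1}^2+\Bigl[2\ip{Lv}{v}_j+\norm{Bv}_j^2\Bigr]
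+2\ip{h}{v}_j+\kappa^{-1}\norm{Lv+h}_{j-1}^2.
\]
By \eqref{eq:bounded} and \eqref{eq:coercive}, this is at most
\[
\bigl(\kappa-2\ep+C_1\kappa^{-1}\bigr)\norm{v}_{j+1}^2
+C_1\norm{v}_j\norm{v}_{j+1},
\]
with $C_1>0$ independent of $\kappa$. Choose
$\kappa=2\max\{C_1/\ep,\ep\}$. By Young's inequality, the last
expression is then at most
\[
(\kappa-\ep)\norm{v}_{j+1}^2+\frac{C_1^2}{2\ep}\norm{v}_j^2.
\]
It remains to set $\theta=1-\ep/\kappa$ and
$\lambda=C_1^2/(2\ep\theta)$.
\end{proof}

\begin{prop}[Existence at finite levels]\label{prop:exist}
Let $m,R\in\N$, $\sigma\in W^{m,\infty}(\T)$ and
$u_0\in L^2(\Omega;H^m)$. Then \eqref{eq:trunc} has an adapted solution
$u^R$ with almost all paths in $C([0,T];H^m)\cap L^2([0,T];H^{m+1})$.
\end{prop}

\begin{proof}
Let $c$ be the larger of the constants $CR$ and $C_mR$ in \eqref{eq:lip}
and \eqref{eq:tame}, and take $\kappa,\lambda,\theta$ from
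Lemma~\ref{lem:key}. For $j\in\{1,m\}$, equip $\HH^{j+1}$ with the
equivalent norm given by
\[
[v]_j^2=\Ex\int_0^Te^{-\lambda t}
\bigl(\kappa\norm{v}_{j+1}^2+\lambda\norm{v}_j^2\bigr)\,\d t.
\]
For $v\in\HH^{m+1}$, let $\Phi(v)\in\HH^{m+1}$ be the solution $z$ of
\begin{equation}\label{eq:Phi}
\d z+\kappa Jz\,\d t=\bigl(\kappa Jv+Lv-F_R(v)\bigr)\,\d t-Bv\,\d W,
\qquad z(0)=u_0.
\end{equation}
Lemma~\ref{lem:heat} applies because of \eqref{eq:bounded} and
\eqref{eq:tame}. Combining \eqref{eq:heat-est} with \eqref{eq:key}, for
$j=m$ and $h=-F_R(v)$, we get
\[
[\Phi(v)]_m^2\le\Ex\norm{u_0}_m^2+\theta[v]_m^2.
\]
Apply the same two inequalities to $\Phi(v)-\Phi(w)$, now with $j=1$,
with $v-w$ in place of $v$, and with $h=F_R(w)-F_R(v)$. This gives
\[
[\Phi(v)-\Phi(w)]_1^2\le\theta[v-w]_1^2.
\]
Thus $\Phi$ maps the non-empty set
\[
\mathcal K=\bigl\{v\in\HH^{m+1}:
[v]_m^2\le(1-\theta)^{-1}\Ex\norm{u_0}_m^2\bigr\}
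\]
into itself, and is a strict contraction for $[\,\cdot\,]_1$. By Fatou's
lemma, $\mathcal K$ is closed in $\HH^2$. Banach's theorem provides a
fixed point $v\in\mathcal K$. Let $u^R$ be the $H^m$-continuous process
$\Phi(v)$ given by Lemma~\ref{lem:heat}. Since $u^R=v$ for a.e.\
$(\omega,t)$, the terms containing $\kappa$ in \eqref{eq:Phi} cancel,
and $u^R$ solves \eqref{eq:trunc}.
\end{proof}

\section{Pathwise uniqueness and proofs of the main theorems}
\label{sec:proof}

\begin{lem}[Pathwise uniqueness below the cut-off]\label{lem:unique}
Let $\sigma\in W^{1,\infty}(\T)$, $R\in\N$ and $r\in\N\cup\{\infty\}$.
Suppose that $u,v\in\cE$ solve \eqref{eq:trunc} at levels $R$ and $r$,
respectively, with the same initial value. Then $u=v$ on $[0,T]$, a.s.\
on the event $\{\sup_{t\le T}\norm{v(t)}_1<r\wedge R\}$.
\end{lem}

\begin{proof}
Let $\tau=\inf\{t:\norm{v(t)}_1\ge r\wedge R\}$. The difference $z=u-v$
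solves $\d z=(Lz+h)\,\d t-Bz\,\d W$ with $z(0)=0$ and
$h=F_r(v)-F_R(u)$. For $t<\tau$ we have $F_r(v)=F_R(v)$, so
\eqref{eq:lip} gives $\ip{h}{z}_1\le CR\norm{z}_1\norm{z}_2$. By
Proposition~\ref{prop:energy}, $z=0$ on $[0,\tau]$ a.s. On the event in
the statement, $\tau=T$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main1} and \ref{thm:main2}]
Fix $m\ge1$, and let $u^R$, $R\in\N$, be the solutions from
Proposition~\ref{prop:exist}.

\smallskip
\emph{1. Existence.}
By \eqref{eq:cancel}, Proposition~\ref{prop:energy} applies to $u^R$
with $h=-F_R(u^R)$, $c=0$ and $\tau=T$. Hence $u^R$ satisfies
\eqref{eq:main-bound} with a constant independent of $R$. By Markov's
inequality, the events
\[
\Omega_R=\Bigl\{\sup_{t\le T}\norm{u^R(t)}_1<R\Bigr\}
\]
satisfy $\prob(\Omega_R)\to1$ as $R\to\infty$. By
Lemma~\ref{lem:unique}, $u^{R'}=u^R$ a.s.\ on $\Omega_R$ for all
$R'\ge R$. So for almost every $\omega$ the path $u^R(\omega)$ is
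independent of $R$ once $R$ is large. Call this path $u(\omega)$.

The process $u=\lim_Ru^R$ is adapted, and almost all of its paths lie in
\[
C([0,T];H^m)\cap L^2([0,T];H^{m+1}).
\]
It satisfies \eqref{eq:main-bound} by Fatou's lemma. Almost surely,
$u^R=u$ and $F_R(u^R)=F(u)$ on $[0,T]$ for all large $R$. Letting
$R\to\infty$ in \eqref{eq:trunc}, with \eqref{eq:stoch-conv} for the
stochastic integrals, we see that $u$ solves \eqref{eq:trunc} at level
$\infty$. Thus $u$ has all the properties in Definition~\ref{def:sol}.

\smallskip
\emph{2. Uniqueness.}
Let $v\in\cE$ be any solution at level $\infty$, for example any strong
$H^m$ solution with initial value $u_0$. By Lemma~\ref{lem:unique},
$v=u^R$ a.s.\ on $\{\sup_{t\le T}\norm{v(t)}_1<R\}$. These events
increase to a set of full probability, so $v$ and $u$ are
indistinguishable.
\end{proof}

\begin{rem}[Uniformity in the viscosity]
If $\sigma\in W^{2,\infty}(\T)$, the argument also recovers the
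$\ep$-uniform energy bound of \cite{HKP}. For $v\in H^2$, integration by
parts gives
\[
2\ip{Lv}{v}_1+\norm{Bv}_1^2=-2\ep\norm{\pd_xv}_1^2
+\int_\T\Bigl[\frac12\bigl((\sigma')^2-\sigma\sigma''\bigr)(\pd_xv)^2
-\sigma\sigma'v\,\pd_xv\Bigr]\d x.
\]
Use this identity instead of \eqref{eq:coercive} in the proof of
Proposition~\ref{prop:energy}, with $c=0$ and with $\norm{\pd_xz}_1$ in
place of $\norm{z}_2$ in \eqref{eq:energy-ineq} and in $S$. The result is
\[
\Ex\Bigl(\sup_{t\le T}\norm{u(t)}_1^2
+\ep\int_0^T\norm{\pd_xu}_1^2\,\d t\Bigr)^{p/2}
\le C\bigl(p,T,\norm{\sigma}_{W^{2,\infty}}\bigr)\,\Ex\norm{u_0}_1^p.
\]
\end{rem}

\appendix

\section{Stochastic toolbox}\label{sec:toolbox}

Let $g$ and $g^n$ be real-valued progressively measurable processes with
almost all paths in $L^2(0,T)$. The Burkholder--Davis--Gundy inequality
\cite[Theorem~3.3.28]{KS} states that, for every $\alpha>0$ and every
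stopping time $\tau\le T$,
\begin{equation}\label{eq:BDG}
\Ex\sup_{t\le\tau}\Bigl|\int_0^tg\,\d W\Bigr|^\alpha
\le C_\alpha\,\Ex\Bigl(\int_0^\tau g^2\,\d t\Bigr)^{\alpha/2}.
\end{equation}
The stochastic integral is continuous in the following sense
\cite[Proposition~3.2.26]{KS}, where both limits are in probability:
\begin{equation}\label{eq:stoch-conv}
\int_0^T\abs{g^n-g}^2\,\d t\to0
\quad\Longrightarrow\quad
\sup_{t\le T}\Bigl|\int_0^t(g^n-g)\,\d W\Bigr|\to0.
\end{equation}

\begin{thebibliography}{99}

\bibitem{Agr}
A.~Agresti.
On anomalous dissipation induced by transport noise.
arXiv:2405.03525.

\bibitem{AV}
A.~Agresti and M.~Veraar.
The critical variational setting for stochastic evolution equations.
\emph{Probab. Theory Related Fields} 188 (2024). arXiv:2206.00230.

\bibitem{BV}
S.~Bechtel and M.~Veraar.
An extrapolation result in the variational setting: improved regularity,
compactness, and applications to quasilinear systems.
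arXiv:2311.01271.

\bibitem{CH1993}
R.~Camassa and D.~D. Holm.
An integrable shallow water equation with peaked solitons.
\emph{Phys. Rev. Lett.} 71 (1993), 1661--1664.

\bibitem{CH2018}
D.~Crisan and D.~D. Holm.
Wave breaking for the stochastic Camassa--Holm equation.
\emph{Phys. D} 376/377 (2018), 138--143.

\bibitem{GGZ1974}
H.~Gajewski, K.~Gr\"oger, and K.~Zacharias.
\emph{Nichtlineare Operatorgleichungen und
Operatordifferentialgleichungen}.
Akademie-Verlag, Berlin, 1974.

\bibitem{GHKP}
L.~Galimberti, H.~Holden, K.~H. Karlsen, and P.~H.~C. Pang.
Global existence of dissipative solutions to the Camassa--Holm equation
with transport noise.
\emph{J. Differential Equations} 387 (2024). arXiv:2211.07046.

\bibitem{HKP}
H.~Holden, K.~H. Karlsen, and P.~H.~C. Pang.
Global well-posedness of the viscous Camassa--Holm equation with
gradient noise.
\emph{Discrete Contin. Dyn. Syst.} 43 (2023). arXiv:2209.00803.

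\bibitem{Hol2015}
D.~D. Holm.
Variational principles for stochastic fluid dynamics.
\emph{Proc. R. Soc. A} 471 (2015), 20140963.

\bibitem{KS}
I.~Karatzas and S.~E. Shreve.
\emph{Brownian Motion and Stochastic Calculus}.
Second edition, Springer, New York, 1991.

\bibitem{Kato1975}
T.~Kato.
The Cauchy problem for quasi-linear symmetric hyperbolic systems.
\emph{Arch. Rational Mech. Anal.} 58 (1975), 181--205.

\bibitem{Kos1995}
A.~Koshelev.
\emph{Regularity Problem for Quasilinear Elliptic and Parabolic Systems}.
Lecture Notes in Mathematics 1614, Springer, Berlin, 1995.

\bibitem{KR1979}
N.~V. Krylov and B.~L. Rozovskii.
Stochastic evolution equations.
\emph{J. Soviet Math.} 16 (1981), 1233--1277.

\bibitem{LR2015}
W.~Liu and M.~R\"ockner.
\emph{Stochastic Partial Differential Equations: An Introduction}.
Springer, Cham, 2015.

\bibitem{MSS}
C.~Marinelli, L.~Scarpa, and U.~Stefanelli.
An alternative proof of well-posedness of stochastic evolution equations
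in the variational setting.
arXiv:2009.09700.

\bibitem{RSZ}
M.~R\"ockner, S.~Shang, and T.~Zhang.
Well-posedness of stochastic partial differential equations with fully
local monotone coefficients.
\emph{Math. Ann.} 390 (2024). arXiv:2206.01107.

\bibitem{XZ2000}
Z.~Xin and P.~Zhang.
On the weak solutions to a shallow water equation.
\emph{Comm. Pure Appl. Math.} 53 (2000), 1411--1433.

\bibitem{Zar1960}
E.~H. Zarantonello.
Solving functional equations by contractive averaging.
Technical Summary Report 160, Mathematics Research Center, Madison,
Wisconsin, 1960.

\end{thebibliography}

\end{document}
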